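\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The $\SO(n,n+1)$ components over Teichm\"uller space]{A mapping class group equivariant parameterization of the smooth $\SO(n,n+1)$ components}
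\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier found smooth components $\Xx_d$, $0<d\le n(2g-2)$, of the $\SO(n,n+1)$-character variety of a closed surface of genus $g\ge2$, and parameterized them using a fixed Riemann surface. For $n\ge3$ we show that $\Xx_d$ is diffeomorphic, equivariantly for the full mapping class group, to an explicit holomorphic vector bundle over a symmetric power of the universal curve on Teichm\"uller space. In particular, it has an invariant complex structure. In one case, $n=3$ and $3d=4g-4$, we obtain equivariance only for the finite index subgroups that avoid one type of finite subgroup.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$ with fundamental group $\Gamma$. Beginning with Hitchin's work \cite{Hi1,Hi2}, Higgs bundles have provided explicit models for certain components of the character varieties of $\Gamma$. The price is a choice of Riemann surface structure on $S$. The mapping class group $\Mod(S)$ acts on the character variety, but it moves this structure, so the action cannot be seen in the model.

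For $\SO(n,n+1)$, Collier \cite{Col} constructed a smooth component $\Xx_d$ for each integer $d\in(0,n(2g-2)]$. Put $m=n(2g-2)-d$. For each Riemann surface structure $X$, with canonical bundle $K$, his main theorem gives a diffeomorphism
\begin{equation}\label{collier}
\Xx_d\cong\mathcal F_d(X)\times\bigoplus_{j=1}^{n-1}H^0(K^{2j}),
\end{equation}
where $\mathcal F_d(X)\to\Sym^m(X)$ is the vector bundle with fiber $H^0(K^{2n}(-D))$ over the divisor $D$. In this paper we remove the choice of $X$.

\subsection{The equivariant parameterization}
Let $\Tt$ be the Teichm\"uller space of $S$, and let
\[\Zz_d=\{(X,D)\mid X\in\Tt,\ D\in\Sym^m(X)\}.\]
Let $\Ee_d\to\Zz_d$ be the holomorphic vector bundle whose fiber over $(X,D)$ is
\begin{equation}\label{fiber}
N=H^0(K^4)\oplus H^0(K^6)\oplus\dots\oplus H^0(K^{2n-2})\oplus H^0(K^{2n}(-D)).
\end{equation}
Thus the quadratic differential in \eqref{collier} has been traded for a point of $\Tt$. The group $\Mod(S)$ acts holomorphically on $\Ee_d$ by pullback.

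\begin{Theorem}\label{main}
Let $g\ge2$, $n\ge3$ and $0<d\le n(2g-2)$.
\begin{enumerate}
\item Unless $n=3$ and $3d=4g-4$, there is a $\Mod(S)$-equivariant diffeomorphism $\Ee_d\to\Xx_d$.
\item If $n=3$ and $3d=4g-4$, there is a $G$-equivariant diffeomorphism $\Ee_d\to\Xx_d$ for every finite index subgroup $G<\Mod(S)$ containing no finite subgroup $H$ for which $S/H$ is a sphere with three cone points of orders $3,4,6$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Let $G=\Mod(S)$ in case (1), and let $G$ be as stated in case (2). Then $\Xx_d$ has a $G$-invariant complex structure with an invariant K\"ahler metric, and an equivariant holomorphic submersion onto $\Tt$ with fiber $\mathcal F_d(X)\times\bigoplus_{j=2}^{n-1}H^0(K^{2j})$ over $X$. The quotient $\Xx_d/G$ is a quasi-projective variety.
\end{Corollary}

\begin{Remark}
Case (2) includes all torsion-free finite index subgroups, and it includes $\Mod(S)$ when $S$ has no action of type $(3,4,6)$. We do not know whether the restriction is necessary; it is used only in Lemma \ref{gap}. Our diffeomorphism depends on choices, and we do not claim that the complex structure is compatible with Goldman's symplectic form.
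\end{Remark}

\subsection{Minimal surfaces and earlier work}
Points of $\Ee_d$ are equivariant minimal surfaces in the symmetric space, and taking holonomy gives an equivariant map $L:\Ee_d\to\Xx_d$. Labourie \cite{La1} conjectured that the corresponding map is bijective for Hitchin components, and proved this in rank two \cite{La2}. For $n=2$, Alessandrini--Collier \cite{AC} showed that $L$ is a diffeomorphism for every $d$; see also \cite{CTT}. This is the closest predecessor of Theorem \ref{main}.

That route is closed in higher rank. Following Markovi\'c \cite{Ma}, Sagman--Smillie \cite{SS} showed that uniqueness of the minimal surface fails in Hitchin components of rank at least three. Local results survive: $L$ is an immersion on the cyclic locus, by Nie \cite{Nie} and Collier--Toulisse--Wentworth \cite{CTW}. The generalizations of \eqref{collier} to other groups \cite{ABC,BCGGO} fix a Riemann surface.

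\subsection{Twist flows and engulfing}
Varying $X$ in \eqref{collier} identifies $\Tt\times\Xx_d$ with $\Ee_d\times_\Tt T^*\Tt$. The problem is to cancel a factor equivariantly. We first embed $\Ee_d$ as an open subset of $\Xx_d$. We then enlarge the image, one orbit type at a time, by Stallings' engulfing method \cite{St}. This use of engulfing goes back to Connell--Montgomery--Yang \cite{CMY}; see also \cite{Si}.

Engulfing requires control of the fundamental group at infinity, which a product decomposition does not supply. We obtain it from positivity. Twisting along a multicurve in a singular direction of the Weyl chamber is a coarsely convex flow modulo $\Mod(S)$, and one such flow on each fixed locus is enough.

\smallskip
\noindent\textbf{Organization of Paper:} Section \ref{s2} collects background. In Section \ref{s3} we study $L$ along the zero section, and in Section \ref{s4} the fixed loci of finite subgroups. These results give an open embedding in Section \ref{s5}. Section \ref{s6} treats twist flows and the topology at infinity. Theorem \ref{main} is proved in Section \ref{s7}.

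\section{Higgs bundles, Teichm\"uller space and positive representations}\label{s2}

Fix $n\ge3$, $d$ and $G$ as in Corollary \ref{cor}, and drop the subscript $d$. The words \emph{invariant} and \emph{equivariant} refer to $G$. A set is \emph{cocompact} if it is closed, invariant and has compact quotient.

\subsection{Higgs bundles}
Let $\Mm\to\Zz$ be the bundle with fiber $H^0(K^2)\oplus N$, so that $\Ee=\{q_2=0\}\subset\Mm$. Let $p:\Mm\to\Tt$ be the projection. To a point $(X,D,q_2,\dots,q_{2n})$, Collier \cite[\S4]{Col} associates a stable Higgs field $\Phi$ on
\[\bigoplus_{k=-n}^nL_k,\qquad L_k=K^k\ \ (|k|<n),\qquad L_{\pm n}=(K^n(-D))^{\pm1}.\]
The construction commutes with pullback and has the following properties.
\begin{itemize}
\item Holonomy is a diffeomorphism from each fiber $p^{-1}(X)$ onto $\Xx$.
\item $\tr\Phi^2$ is a fixed nonzero multiple of $q_2$, and $t\Phi$ corresponds to $(X,D,t^2q_2,\dots,t^{2n}q_{2n})$.
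\item On the zero section $\Zz$, the field $\Phi$ is a chain of maps $L_k\to L_{k-1}K$. The first and last have divisor $D$, and the others are isomorphisms.
\end{itemize}
The holonomy $\hol:\Mm\to\Xx$ is also smooth in $X$, by the implicit function theorem (see \cite{CTW}). Hence
\begin{equation}\label{prod}
(p,\hol):\Mm\longrightarrow\Tt\times\Xx
\end{equation}
is an equivariant diffeomorphism. We set $L=\hol|_\Ee$.

\subsection{Teichm\"uller space}
The group $G$ has finitely many conjugacy classes of finite subgroups. For each finite $H$, the fixed set $\Tt^H$ is nonempty \cite{Ke}. It is the Teichm\"uller space of the orbifold $X/H$, and its cotangent space is $H^0(K^2)^H$. We call $H$ \emph{rigid} if $\Tt^H$ is a point, that is, if $X/H$ is a sphere with three cone points. Since $\Tt$ is a classifying space for proper actions \cite{JW}, every smooth proper $G$-manifold has a continuous equivariant map to $\Tt$.

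There is a smooth invariant function $f:\Tt\to[0,\infty)$ which is proper on $\Tt/G$ and has finitely many critical values. To see this, embed the moduli space of curves with level three structure as a closed real algebraic submanifold of a Euclidean space, and average the squared norm over the finite deck group. Fix $t_0$ larger than all critical values of $f$.

\subsection{Positive representations}
Every $\rho\in\Xx$ is $\Theta$-positive and Anosov \cite{ABC,BP,GLW}. It has a transverse, dynamics preserving boundary map $\xi=(\xi^1,\dots,\xi^{n-1})$ from $\partial\Gamma$ to flags of isotropic subspaces. Let $\lambda_1\ge\lambda_2\ge0$ be the logarithms of the two largest moduli of eigenvalues of $\rho(\gamma)$, and put
\[\lambda_\rho(\gamma)=\lambda_1,\qquad\omega_\rho(\gamma)=\lambda_1+\lambda_2,\qquad\alpha_\rho(\gamma)=\lambda_1-\lambda_2 .\]
We use four facts.

\smallskip
\noindent(P1) On each compact subset of $\Xx$ there is a constant $\kappa$ with $\kappa^{-1}|\gamma|\le\alpha_\rho(\gamma)\le\lambda_\rho(\gamma)\le\kappa|\gamma|$, where $|\gamma|$ is the stable word length. Moreover, $G$ acts properly on $\Xx$ \cite{La1,GW1}.

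\smallskip
\noindent(P2) A subset of $\Xx$ on which each $\lambda_\rho(\gamma)$ is bounded is relatively compact. Indeed, traces generate the ring of invariants \cite{Pr}, and the map from the real character variety to the algebraic quotient is proper \cite{RS}.

\smallskip
\noindent(P3) Choose generators $\hat a$ of the lines $\Lambda^2\xi^2(a)$, and put $\beta(a,b)=\log|\ip{\hat a}{\hat b}|$ for the induced form on $\Lambda^2\R^{2n+1}$. By \cite[Theorem A]{BP}, cyclically ordered points $a_1,\dots,a_4$ satisfy
\[\beta(a_1,a_3)+\beta(a_2,a_4)\ge\beta(a_2,a_3)+\beta(a_4,a_1).\]

\noindent(P4) Suppose $a,y,b,x$ are cyclically ordered. The flags $\xi(a),\xi(b)$ determine a splitting
\[\R^{2n+1}=V_1\oplus\dots\oplus V_{n-1}\oplus V_0\oplus V_{1-n}\oplus\dots\oplus V_{-1},\]
where $\xi^k(a)=V_1\oplus\dots\oplus V_k$, $\xi^k(b)=V_{-1}\oplus\dots\oplus V_{-k}$, and $V_0\cong\R^{1,2}$. Positivity says that $\xi(x)=u_1^{-1}\xi(b)$ and $\xi(y)=u_2\xi(b)$, where $u_1,u_2$ are products of exponentials of elements of cones $c_1,\dots,c_{n-1}$; see \cite{GW2} and \cite[\S7]{Col}. For $j\le n-2$, the cone $c_j$ is a ray of maps sending $V_{-j}\to V_{-j-1}$ and $V_{j+1}\to V_j$. The cone $c_{n-1}$ consists of the maps
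\[z\mapsto\ip{z}{v_{n-1}}v-\ip zv v_{n-1},\]
where $v_{n-1}$ spans $V_{n-1}$ and $v$ ranges over one half of the open timelike cone of $V_0$.

\section{The holonomy map along the zero section}\label{s3}

The first proposition also follows from \cite[Theorems D and G]{CTW}. We include a short proof.

\begin{Proposition}\label{local}
The map $L$ is a local diffeomorphism at each point of $\Zz$.
\end{Proposition}
\begin{proof}
Consider the energy $\|\Phi\|_{L^2}^2$ as a function on $\Mm=\Tt\times\Xx$. Its derivative along $\dot X\in T_X\Tt$ is a nonzero constant times $\mathrm{Re}\ip{q_2}{\dot X}$. It is nondecreasing along $t\mapsto t\Phi$ \cite{Hi1}, and this path tends to $\Zz$ as $t\to0$. On $\Zz$ it is constant, since Hitchin's equations express it through the degrees of the $L_k$. So the energy is minimal along $\Zz$, and its Hessian there is positive semidefinite.

A vector in $\ker dL$ has the form $(\dot X,0)$ and is tangent to $\{q_2=0\}$. It is therefore isotropic for the Hessian, and so lies in its kernel. Pairing it with $(0,\dot\rho)$ gives $\mathrm{Re}\ip{dq_2(\dot\rho)}{\dot X}=0$ for all $\dot\rho$. Since $q_2:\Xx\to H^0(K^2)$ is a submersion, $\dot X=0$. Finally, $\dim\Ee=\dim\Xx$.
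\end{proof}

The next proof is a global version of Nie's saddle point property \cite{Nie}. It uses the maximum principle as in \cite{DL}, and spacelike graphs as in \cite{CTT}.

\begin{Proposition}\label{inj}
If $n=3$ or $n=4$, then $L$ is injective on $\Zz$.
\end{Proposition}
\begin{proof}
At a point of $\Zz$, the harmonic metric makes the $L_k$ orthogonal. Let $A_k$ be the squared norm of $L_k\to L_{k-1}K$, viewed as a conformal density, and set $A_k=0$ for $k>n$. Away from zeros, Hitchin's equations give
\[\partial_z\partial_{\bar z}\log A_k=2A_k-A_{k-1}-A_{k+1}\quad(1\le k\le n),\qquad A_0=A_1 .\]
Let $r_k=\max A_k/A_{k-1}$, with $r_4=0$ if $n=3$. Evaluating at maximum points gives
\[r_2(3-r_3)\le2,\qquad r_3(3-r_4)\le3-1/r_2,\qquad 3r_4\le3-1/r_3\ \text{ if }n=4 .\]
Thus $r_4<1$, and so $2r_3<3-1/r_2\le(3+r_3)/2$. It follows that $r_3<1$ and then $r_2<1$. In particular, $A_k\le A_1$ for all $k\ge1$.

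The flat real bundle is the orthogonal sum of the line $E_0\subset L_0$ and the real planes $E_k\subset L_k\oplus L_{-k}$, $1\le k\le n$. Normalize its flat form $\ip\cdot\cdot$ to equal the harmonic metric $|\cdot|^2$ on $E^+=E_1\oplus E_3$, and its negative on $E^-=\bigoplus E_{2j}$. The flat connection is $\nabla+\psi$, where $\nabla$ is metric and preserves each $E_k$, and $\psi=\Phi+\Phi^*$. Let $u$ be a unit section of $E_0$ and put $h=2A_1$. Then
\[|\psi u|^2=h,\qquad|\psi w|^2=(A_k+A_{k+1})|w|^2\le h|w|^2\quad(w\in E_k,\ k\ge2).\]
Cross terms between $\Phi$ and $\Phi^*$ have zero trace. Therefore
\begin{equation}\label{upper}
\tfrac12\tr_h|\psi w|^2\le|w|^2\qquad\text{for all }w\in E^-.
\end{equation}

Let $P$ be the total space of $E_3$ over the universal cover $\widetilde X$. Define an equivariant map $F:P\to\R^{2n+1}$ by $F(x,v)=\sqrt{1+|v|^2}\,u(x)+v$. Then $\ip FF=-1$, and
\begin{align}
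\ip{dF}{dF}&=(1+|v|^2)h-(A_3+A_4)|v|^2+|\nabla v|^2-\big(d\sqrt{1+|v|^2}\big)^2\notag\\
&\ge h+\frac{|\nabla v|^2}{1+|v|^2}.\label{lower}
\end{align}
So $\ip{dF}{dF}$ is a complete Riemannian metric on the $4$-manifold $P$. Take any orthogonal splitting of $\R^{2n+1}$ into a positive $4$-plane and a negative subspace. The projection of $F$ to the positive plane does not decrease lengths. Hence it is a covering map, and so a diffeomorphism. Thus exactly one point of $P$ maps into the negative subspace, and this point depends smoothly on the splitting.

Now suppose $(X_1,D_1)$ and $(X_2,D_2)$ have the same holonomy. Construct $P$ from the first, and apply the last paragraph to the splittings $E^+(y)\oplus E^-(y)$ of the second. We obtain a smooth equivariant map $y\mapsto(x(y),v(y))$ such that $w(y)=F(x(y),v(y))$ is a unit vector of $E^-(y)$. With $\psi$ and $\nabla$ now referring to $X_2$, inequality \eqref{lower} gives
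\[x^*h_1\le\ip{dw}{dw}=|\psi w|^2-|\nabla w|^2.\]
The map $x$ descends to a map $X_2\to X_1$ homotopic to the identity. By \eqref{upper},
\[\mathrm{Area}(h_1)=\int_{X_2}\mathrm{Jac}(x)\le\int_{X_2}\tfrac12\tr_{h_2}x^*h_1\le\mathrm{Area}(h_2).\]
Exchanging the two points shows that equality holds throughout. Hence $x$ is holomorphic, and $X_1=X_2$ in $\Tt$. Then $D_1=D_2$ by \eqref{collier}.
\end{proof}

\section{Fixed loci of finite subgroups}\label{s4}

Let $H<G$ be finite, and let $\widehat H$ be the pointwise stabilizer of $\Tt^H$ in $G$. For a $G$-space $W$, put
\[W_H=\{w\mid\Stab(w)=H\},\qquad W^H_\circ=\{w\mid\Stab(w)\cap\widehat H=H\}.\]
Thus $W_H\subset W^H_\circ\subset W^H$. The set $W_H$ is obtained from $W^H_\circ$ by removing the fixed sets of the finite groups $H'\supset H$ with $\Tt^{H'}\ne\Tt^H$.

\begin{Lemma}\label{he}
The map $L$ restricts to homotopy equivalences $\Ee^H\to\Xx^H$ and $\Ee^H_\circ\to\Xx^H_\circ$. If $H$ is rigid, the first is a diffeomorphism.
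\end{Lemma}
\begin{proof}
By \eqref{prod}, $\Mm^H=\Tt^H\times\Xx^H$ and $\Mm^H_\circ=\Tt^H\times\Xx^H_\circ$. Since $\widehat H$ acts trivially on $H^0(K^2)^H$, these spaces are also vector bundles over $\Ee^H$ and $\Ee^H_\circ$ with fiber $H^0(K^2)^H$. This fiber is zero if $H$ is rigid.
\end{proof}

In particular, the components of $\Xx^H$ correspond to those of $\Zz^H$. We now compute their dimensions. Let $(X,D)\in\Zz^H$, and write $R_k=H^0(K^k)$ and $R_{k,D}=H^0(K^k(-D))$. Suppose $X/H$ has genus $h$ and cone points $p_i$ of orders $a_i$. Its orbifold canonical divisor and the degree of that divisor are
\[K_{\rm orb}=K_{X/H}+\sum(1-1/a_i)p_i,\qquad x=\deg K_{\rm orb}>0.\]
The divisor $D$ is the pullback of a $\mathbb Q$-divisor $\bar D$ with coefficients $\delta_i/a_i$ at the $p_i$, and $\deg\bar D<nx$ because $d>0$. We have
\[R_{k,D}^H=H^0(\lfloor kK_{\rm orb}-\bar D\rfloor).\]
The component of $\Sym^m(X)^H$ through $D$ is $\Sym^{m_H}(X/H)$, where $m_H=\deg\lfloor\bar D\rfloor$. On corresponding components,
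\begin{equation}\label{dims}
\dim_{\mathbb C}\Zz^H=\dim R_2^H+m_H,\qquad\tfrac12\dim_\R\Xx^H=\dim_{\mathbb C}\Zz^H+\dim N^H .
\end{equation}

\begin{Lemma}\label{gap}
\begin{enumerate}
\item If $H$ is not rigid, then $\dim N^H\ge2$. Hence $\dim_\R\Xx^H\ge6$.
\item If $H\subset H'$ are finite subgroups of $G$ and $\Tt^{H'}\ne\Tt^H$, then $\Xx^{H'}$ has real codimension at least $4$ in $\Xx^H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (2) we compute at a point of $\Zz^{H'}$, where $R_2^{H'}\ne R_2^H$. Choose $0\ne q\in R_2^H$, with zero $H'$-average in case (2). If $n\ge4$, then $q^2,q^3\in N^H$, which proves (1). In case (2) these two elements are not both $H'$-invariant. So $N^{H'}\ne N^H$, and (2) follows from \eqref{dims}. Assume from now on that $n=3$, so $N=R_4\oplus R_{6,D}$.

(1) Multiplication by $q$ gives $\dim R_4^H\ge\dim R_2^H$, so we may assume that both equal $1$. Then $X/H$ is a torus with one cone point or a sphere with four. For the torus, $\dim R_4^H\ge2$. For the sphere,
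\begin{equation}\label{r4}
\dim R_4^H=1+\#\{i\mid a_i\ge4\}.
\end{equation}
So all four orders are $2$ or $3$. Let $k\ge1$ be the number equal to $3$. Then $6K_{\rm orb}$ is an integral divisor of degree $k$, and $\deg\bar D<k/2$. If $\deg\lceil\bar D\rceil\ge k+1$, then $\deg\bar D\ge k/3+1/2$ for $k\le3$, and $\deg\bar D\ge7/3$ for $k=4$. Both are impossible. Hence $R_{6,D}^H=H^0(\mathcal O_{\mathbb P^1}(k)(-\lceil\bar D\rceil))$ is nonzero.

(2) Suppose the real codimension is $2$. Then $N^H=N^{H'}$, $m_H=m_{H'}$ and $\dim R_2^H=\dim R_2^{H'}+1$. The elements of $qR_2^{H'}\subset R_4^{H'}$ have zero average, so $R_2^{H'}=0$. As $q^2$ is $H'$-invariant, $H'$ acts on $q$ through a nontrivial character of order two. Replace $H$ by the kernel of this character; all the stated equalities persist.

Now $X/H'$ is a sphere with three cone points, and the double cover $X/H\to X/H'$ is branched over two of them. So $X/H$ is a sphere with cone points $p_1,p_2,p_3,p_3'$ of orders $a_1,a_2,a_3,a_3$, and $X/H'$ has orders $2a_1,2a_2,a_3$. The covering involution fixes $p_1,p_2$ and exchanges $p_3,p_3'$. We have $\dim R_4^{H'}=1$ if $a_3\le3$, and $\dim R_4^{H'}=2$ otherwise. Comparison with \eqref{r4} shows that all $a_i\le3$. Define $k$ as in (1).

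The involution acts nontrivially on $\Sym^j(\mathbb P^1)$ and on $H^0(\mathcal O_{\mathbb P^1}(j))$ for $j\ge1$. Hence $m_H=0$, and $R_{6,D}^H$ is spanned by one $H'$-invariant section $s$. So $\bar D$ is supported on exactly $k$ cone points, which are the simple zeros of $s$. The section $q^3$ is anti-invariant and has simple zeros at the $k$ points of order $3$. The odd function $s/q^3$ has odd order at $p_1$ and $p_2$. Therefore, for $i=1,2$, the point $p_i$ lies in the support of $\bar D$ if and only if $a_i=2$.

Up to exchanging $p_1$ and $p_2$, this leaves
\[(a_1,a_2,a_3)=(2,2,3),\quad(3,3,2),\quad(2,3,2),\quad(2,3,3).\]
In the first three cases $\deg\bar D=k/2$, which is excluded. In the last, $\bar D=\frac12p_1+\frac13(p_3+p_3')$ and $x=\frac12$. Then $m=\frac73(2g-2)$, that is, $3d=4g-4$, and $X/H'$ has orders $4,6,3$. This contradicts the hypothesis on $G$.
\end{proof}

For $n\ge5$, stronger inequalities will take the place of Proposition \ref{inj}.

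\begin{Lemma}\label{big}
Let $n\ge5$ and let $H$ be non-rigid. On corresponding components, $2\dim_\R\Zz^H<\dim_\R\Xx^H$. If $H'\supset H$ is finite and $\Tt^{H'}\neq\Tt^H$, then the codimension of $\Xx^{H'}$ in $\Xx^H$ exceeds $\dim_\R\Zz^H$.
\end{Lemma}
\begin{proof}
Put $N'=R_2\oplus R_4\oplus\dots\oplus R_{2n-4}\oplus R_{2n-2,D}$. We claim that every finite $H$, rigid or not, satisfies
\begin{equation}\label{claim}
\dim(N')^H>\dim R_2^H+m_H=\dim_{\mathbb C}\Zz^H .
\end{equation}
Granting this, choose $q$ as in the previous proof. Multiplication by $q$ embeds $(N')^H$ in $N^H$, which gives the first assertion. It also embeds $(N')^{H'}$ in the subspace of $N^H$ with zero $H'$-average. Thus $\dim N^H-\dim N^{H'}>\dim_{\mathbb C}\Zz^{H'}$, and \eqref{dims} gives the second.

To prove \eqref{claim}, write $\{\cdot\}$ for the fractional part. Riemann--Roch gives
\[\dim R_{k,D}^H\ge(k-1)x-\deg\bar D+h-1+\sum_i\Big\{\frac{k-1+\delta_i}{a_i}\Big\},\]
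and the same formula with $D=0$ applies to $R_k^H$. Also $m_H=\deg\bar D-\sum\{\delta_i/a_i\}$. Using $\deg\bar D<nx$ and $x=2h-2+\sum(1-1/a_i)$, we obtain
\begin{equation}\label{sum}
\dim R_4^H+\dim R_6^H+\dim R_{2n-2,D}^H-m_H>13(h-1)+\sum_i\theta_i,
\end{equation}
where
\[\theta_i=5-\Big\lfloor\frac5{a_i}\Big\rfloor+\Big\{\frac3{a_i}\Big\}+\Big\{\frac{2n-3+\delta_i}{a_i}\Big\}+\Big\{\frac{\delta_i}{a_i}\Big\}.\]
The last two terms add up to at least $1/a_i$ unless $a_i$ divides $2n-3$. So $\theta_i\ge4$ for $a_i=2,3$, $\theta_i\ge4.6$ for $a_i=5$, and $\theta_i\ge5$ otherwise.

The right side of \eqref{sum} is therefore nonnegative, except possibly for the sphere with orders $3,3,5$, where it is at least $-0.4$. In that case, if $n=5$, the points of order $3$ have $\theta_i\ge4+\frac13$, and the right side is positive. If $n\ge6$, the left side is a nonnegative integer, and $(N')^H$ contains the further summand $R_8^H$, of dimension $1$. This proves \eqref{claim}.
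\end{proof}

\section{A first embedding}\label{s5}

Choose an invariant Hermitian metric on $\Ee\to\Zz$, and define cocompact sets
\[\Ee(t)=\{f\circ p+\|\cdot\|^2\le t\}.\]
The defining function has no critical value in $[t_0,\infty)$. So $\Ee$ is obtained from $\Ee(t_0)$ by attaching an invariant open collar.

\begin{Definition}
An equivariant open embedding $e:\Ee\to\Xx$ is \emph{admissible} if it restricts to a homotopy equivalence $\Ee^H_\circ\to\Xx^H_\circ$ for every finite $H<G$.
\end{Definition}

Because of the collar, this condition depends only on the restriction of $e$ to $\Ee(t_0)$. Let $\Sigma_0\subset\Xx$ be the closed set of points with rigid stabilizer.

\begin{Proposition}\label{start}
There is an admissible embedding whose image contains $\Sigma_0$.
\end{Proposition}
\begin{proof}
Put $Z=\Zz\cap\Ee(t_0)$. We first find a smooth equivariant map $L':\Ee\to\Xx$ such that:
\begin{enumerate}
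\item[(a)] $L'=L$ at all points with rigid stabilizer;
\item[(b)] $L'$ is homotopic to $L$ through equivariant maps $L_s$ for which $(p,L_s)$ is injective;
\item[(c)] $L'$ is injective on $Z$ and is a local diffeomorphism along $Z$.
\end{enumerate}
For $n=3,4$, take $L'=L$ by Propositions \ref{local} and \ref{inj}.

For $n\ge5$, consider the Baire space of smooth equivariant maps that satisfy (a) and equal $L$ outside $\Ee(t_0+1)$. Since $(p,L)$ is a proper embedding, all maps sufficiently close to $L$ satisfy (b) and are local diffeomorphisms along $Z$. At a point of $Z$ with non-rigid stabilizer $H$, we can perturb the value in any direction tangent to $\Xx^H$, and we can do so independently on different orbits. By transversality and Lemma \ref{big}, a generic $L'$ has two properties for every non-rigid $H$:
\begin{itemize}
\item $L'(Z_H)$ misses $\Xx^{H'}$ whenever $H'\supset H$ and $\Tt^{H'}\ne\Tt^H$;
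\item points of $Z_H$ in different orbits have different images.
\end{itemize}
Let $z\in Z$ have stabilizer $H$, and let $H'$ be the stabilizer of $L'(z)$. Then $\Tt^{H'}=\Tt^H$; this is automatic if $H$ is rigid. So $H'$ fixes $(p,L')(z)$, and $H'=H$ by (b). Thus two points of $Z$ with the same image have the same stabilizer. If it is rigid, they have the same image under $p$ and so coincide. Otherwise they lie in one orbit, and again they coincide because $L'$ preserves stabilizers. This proves (c).

Since $Z$ is cocompact and the actions are proper, $L'$ embeds an invariant neighborhood of $Z$. Multiply the Hermitian metric by a large constant, so that $\Ee(t_0)$ lies in this neighborhood. Let $Y=L'(\Ee(t_0))$.

For $X\in\Tt$, let $\Sigma_X$ be the union of the $\Xx^H$ with $\Tt^H=\{X\}$. The nonempty $\Sigma_X$ form a locally finite family of disjoint closed sets with union $\Sigma_0$. For such an $X$ we have $df_X=0$, so $f(X)<t_0$. Let $V_X$ be the radial vector field of the vector bundle $p^{-1}(X)\to\Sym^m(X)$, transported to $\Xx$. It is tangent to the fixed sets forming $\Sigma_X$. By Lemma \ref{he} and (a), it points out of $Y$ along $\Sigma_X\cap\partial Y$, and its backward flow carries every point of $\Sigma_X$ into $Y$.

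A partition of unity now gives an invariant vector field on $\Xx$ which points outward along $\partial Y$ and equals $V_X$ along each $\Sigma_X$. Multiply it by a positive invariant function to make it complete. Its forward flow from $\partial Y$ is an open collar, so $L'|_{\Ee(t_0)}$ extends to an equivariant open embedding $e$ whose image contains $\Sigma_0$. By (b), each $L_s$ maps $\Ee^H_\circ$ into $\Xx^H_\circ$. Hence $e$ is admissible by Lemma \ref{he}.
\end{proof}

We keep the rescaled metric from now on.

\begin{Lemma}\label{push}
Let $H$ be non-rigid, let $t\ge t_0$, and let $e:\Ee\to\Xx$ be an equivariant open embedding. The following pairs are $3$-connected:
\[(\Ee^H_\circ,\Ee^H_\circ\setminus\Ee(t)),\qquad(\Ee_H,\Ee_H\setminus\Ee(t)),\qquad(\Xx_H,\Xx_H\setminus e(\Ee(t))).\]
\end{Lemma}
\begin{proof}
The zero section has real codimension at least $4$ in $\Ee^H$, by Lemma \ref{gap}(1). So a disc of dimension at most $3$ can be perturbed off $\Zz\cap\Ee(t)$, or off its image under $e$. Now apply the flow of the radial vector field, cut off invariantly outside $\Ee(t+1)$. It preserves stabilizers and the complement of $\Ee(t)$, and it pushes the disc into that complement.
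\end{proof}

\section{Twist flows and connectivity at infinity}\label{s6}

\subsection{A singular twist flow}
Fix a hyperbolic metric on $S$, and let $c$ be a nonempty simple geodesic multicurve. For distinct $a,b\in\partial\Gamma$, let $J_{a,b}\in\mathfrak{so}(n,n+1)$ act by $1$ on $\xi^2(a)$, by $-1$ on $\xi^2(b)$, and by $0$ on the orthogonal complement of their sum. This uses $n\ge3$.

Choose $o\in\widetilde S$ off the lifts of $c$. Suppose the segment from $o$ to $\gamma o$ crosses the lifts $\ell_1,\dots,\ell_k$ in this order. Let $a_i,b_i$ be the left and right endpoints of $\ell_i$, put $J_i=J_{a_i,b_i}$, and set
\[\rho_s(\gamma)=e^{sJ_1}\cdots e^{sJ_k}\rho(\gamma).\]
This defines a flow $\tau^c_s(\rho)=\rho_s$ on $\Xx$, one of Goldman's generalized twist flows \cite{Go}. It does not depend on $o$, and $\phi\circ\tau_s^c=\tau_s^{\phi c}\circ\phi$ for $\phi\in G$. The next lemma is modeled on the classical length estimates for earthquakes \cite{Ke}.

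\begin{Lemma}\label{quake}
Let $k$ be the geometric intersection number of $c$ and $\gamma$. Then
\[\lambda_{\rho_s}(\gamma)\le\lambda_\rho(\gamma)+k|s|,\qquad\omega_{\rho_s}(\gamma)\ge2k|s|-\omega_\rho(\gamma).\]
Consequently, $\alpha_{\rho_s}(\gamma)\le4\lambda_\rho(\gamma)$.
\end{Lemma}
\begin{proof}
If $k=0$, the conjugacy class of $\rho_s(\gamma)$ is constant. Otherwise take $o$ on the axis of $\gamma$. Let $x,y$ be the repelling and attracting fixed points of $\gamma$, and let $v_x,v_y$ span $\xi^1(x),\xi^1(y)$. Then
\begin{equation}\label{cos}
\frac d{ds}\Big|_{s=0}\lambda_{\rho_s}(\gamma)=\sum_{i=1}^k\frac{\ip{v_x}{J_iv_y}}{\ip{v_x}{v_y}}.
\end{equation}
Apply (P4) to $(a_i,y,b_i,x)$. Choose a ray $\R_{\ge0}v$ in $V_{-1}$, and propagate it by the cones $c_j$ along
\[V_{-1}\to\dots\to V_{1-n}\to V_0\to V_{n-1}\to\dots\to V_1.\]
We get a ray in each $V_{\pm j}$ and a closed half-cone in $V_0$, because the scalar product has constant sign on a Lorentzian half-cone. The sum $\mathcal C$ of these cones is preserved by $u_1$, $u_2$ and the three spectral projections $\Pi$ of $J_i$. The form $\ip v\cdot$ has constant sign on $\mathcal C$.

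Taking $v_x=u_1^{-1}v$ and $v_y=u_2v$, we see that the three numbers $\ip{v_x}{\Pi v_y}=\ip v{u_1\Pi u_2v}$ have the same weak sign. They add up to $\ip{v_x}{v_y}$, so each term of \eqref{cos} lies in $[-1,1]$. The same holds at every point of the flow line. This proves the first inequality.

For the second, put $b_{k+1}=\gamma b_1$ and $\hat b_{k+1}=\rho(\gamma)\hat b_1$, and define
\[\sigma(\rho)=\sum_{i=1}^k\big(\beta(a_i,b_{i+1})-\beta(a_i,b_i)\big).\]
This does not depend on the remaining choices of generators. Applying (P3) to $(a_i,y,b_{i+1},b_i)$ and to $(x,a_i,b_{i+1},b_i)$ gives
\[\beta(y,b_{i+1})-\beta(y,b_i)\le\beta(a_i,b_{i+1})-\beta(a_i,b_i)\le\beta(x,b_{i+1})-\beta(x,b_i).\]
The outer sums telescope to $-\omega_\rho(\gamma)$ and $\omega_\rho(\gamma)$. Thus $|\sigma(\rho)|\le\omega_\rho(\gamma)$ for every $\rho\in\Xx$.

Put $T_i=e^{sJ_1}\cdots e^{sJ_{i-1}}$. On the stabilizer of the geodesic $(a_i,b_i)$, the representation $\rho_s$ equals $T_i\rho T_i^{-1}$. So we may use $T_i\hat a_i$ and $T_i\hat b_i$ as generators for $\rho_s$. Since
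\[\ip{T_i\hat a_i}{T_{i+1}\hat b_{i+1}}=\ip{e^{-sJ_i}\hat a_i}{\hat b_{i+1}}=e^{-2s}\ip{\hat a_i}{\hat b_{i+1}},\]
we get $\sigma(\rho_s)=\sigma(\rho)-2ks$. This proves the second inequality. The last assertion follows from $\alpha=2\lambda-\omega$ and $\omega\le2\lambda$.
\end{proof}

\begin{Proposition}\label{convex}
Let $C\subset\Xx$ be cocompact.
\begin{enumerate}
\item There is a cocompact $C'\supset C$ such that, for every multicurve $c$, each segment of a flow line of $\tau^c$ with both ends in $C$ lies in $C'$.
\item For each $c$ and each compact $A\subset\Xx$, the set $\tau_s^c(A)$ misses $C$ when $|s|$ is large.
\end{enumerate}
\end{Proposition}
\begin{proof}
Choose a compact $C_0$ with $C\subset GC_0$, and let $\kappa$ be its constant from (P1). The inequality $\lambda\le\kappa^2\alpha$ holds on all of $GC_0$. Suppose $\rho\in C_0$ and $\rho_s\in C$. By Lemma \ref{quake}, $\lambda_{\rho_s}(\gamma)\le4\kappa^2\lambda_\rho(\gamma)$, and hence
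\[k|s|\le\lambda_{\rho_s}(\gamma)+\lambda_\rho(\gamma)\le(4\kappa^2+1)\kappa|\gamma|.\]
Taking $C_0\supset A$ and one $\gamma$ with $k>0$ proves (2).

For $t$ between $0$ and $s$, Lemma \ref{quake} now gives $\lambda_{\rho_t}(\gamma)\le(4\kappa^2+2)\kappa|\gamma|$ for every $\gamma$. By (P2), $\rho_t$ lies in a compact set independent of $c$, $\rho$ and $s$. Any segment as in (1) can be moved by $G$ to start in $C_0$, at the cost of changing $c$. This proves (1).
\end{proof}

\subsection{Pushing discs to infinity}
Let $\Delta^k$ denote the closed $k$-disc.

\begin{Proposition}\label{infty}
Let $H$ be non-rigid and let $C\subset\Xx$ be cocompact. There is a cocompact $C'\supset C$ such that, for $k\le2$, every map
\[(\Delta^k,\partial\Delta^k)\to(\Xx^H_\circ,\Xx^H_\circ\setminus C')\]
is homotopic in $\Xx^H_\circ$, relative to its boundary, to a map missing $C$.
\end{Proposition}
\begin{proof}
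Let $B$ be the universal cover of a component of $\Xx^H_\circ$. Let $B'$ be the universal cover of the corresponding component of $\Ee^H_\circ$. We use the same letter for a set and its preimage in these covers.

\emph{Step 1: homology.} We show that for each cocompact $C_1$ there is a cocompact $C_2\supset C_1$ such that
\begin{equation}\label{hom}
H_k(B,B\setminus C_2)\to H_k(B,B\setminus C_1)\quad\text{is zero for }k\le2 .
\end{equation}
Let $r=\dim_\R\Tt^H$. The space $M=\Tt^H\times B$ is a real vector bundle of rank $r$ in two ways. It is a bundle over $B'$, by the proof of Lemma \ref{he}. It is also a bundle over $B$: choose a continuous equivariant map $\pi:\Xx\to\Tt$, and identify $\Tt^H$ with $H^0(\pi(\rho),K^2)^H$ by Teichm\"uller's theorem. Consider the cocompact subsets of $\Mm$
\begin{align*}
C[R]&=\{(X,\rho)\mid\rho\in C,\ d_\Tt(X,\pi(\rho))\le R\},\\
\Ee(t)[R]&=\{(z,q_2)\mid z\in\Ee(t),\ \|q_2\|\le R\}.
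\end{align*}
Every cocompact subset of $\Mm$ lies in a set of each kind. The Thom isomorphisms, which are compatible with inclusions, give
\begin{align*}
H_{k+r}(M,M\setminus C[R])&\cong H_k(B,B\setminus C),\\
H_{k+r}(M,M\setminus\Ee(t)[R])&\cong H_k(B',B'\setminus\Ee(t)).
\end{align*}
The last group vanishes for $k\le2$ by Lemma \ref{push}. Choosing $C_1[0]\subset\Ee(t)[R]\subset C_2[R']$ with $t\ge t_0$ makes the map in \eqref{hom} factor through it.

\emph{Step 2: the flow.} The orbifold $X/\widehat H$ is not a sphere with three cone points. So it contains a simple closed curve of infinite order, whose preimage determines an $\widehat H$-invariant multicurve $c$. The flow $\tau=\tau^c$ commutes with $\widehat H$. Hence it preserves $\Xx^H_\circ$ and lifts to $B$.

Choose $C_1$ for $C$ by Proposition \ref{convex}(1), then $C_2$ for $C_1$ by Step 1, and then $C'$ for $C_2$ by Proposition \ref{convex}(1). Put
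\[\Omega^\pm=\{b\in B\mid\tau_{\pm s}(b)\notin C\text{ for all }s\ge0\},\]
and define $\Omega_2^\pm\subset\Omega^\pm$ in the same way using $C_2$. By Proposition \ref{convex}(2), these four sets are open, and each eventually absorbs every compact set under the flow in the appropriate direction. Each is also preserved in that direction. So their inclusions into $B$ are weak homotopy equivalences. Moreover,
\[B\setminus C'\subset\Omega_2^+\cup\Omega_2^-\subset B\setminus C_2\subset B\setminus C_1\subset\Omega^+\cup\Omega^-\subset B\setminus C.\]

\emph{Step 3: homotopy.} The case $k=0$ follows by flowing. The case $k=1$ follows from \eqref{hom}, since $B$ is simply connected.

For $k=2$, take $b,b'\in\Omega_2^+\cap\Omega_2^-$. Go from $b$ to $b'$ in $\Omega_2^+$ and return in $\Omega_2^-$. By \eqref{hom} and $H_1(B)=0$, this loop is null-homologous in $\Omega^+\cup\Omega^-$. Its Mayer--Vietoris boundary is $\pm([b']-[b])$. So $b$ and $b'$ lie in the same component of $\Omega^+\cap\Omega^-$.

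A loop in $B\setminus C'$ either lies in one of $\Omega_2^\pm$, or splits into arcs in $\Omega_2^+$ or $\Omega_2^-$ with endpoints in their intersection. Joining the endpoints within $\Omega^+\cap\Omega^-$ writes it as a product of loops in the simply connected sets $\Omega^\pm$. Thus the boundary of the given disc bounds a disc in $\Omega^+\cup\Omega^-$. Since $\pi_2(\Omega^\pm)\to\pi_2(B)$ is onto, we can choose the new disc homotopic to the given one relative to the boundary.
\end{proof}

\section{Engulfing}\label{s7}

We use Stallings' theorem \cite{St} in the following form. Let $B$ be a smoothly triangulated manifold without boundary, and let $U\subset B$ be an open set whose inclusion is a homotopy equivalence. Let $P$ be a closed subpolyhedron of codimension at least $3$ with $P\setminus U$ compact. Then a compactly supported isotopy of $B$ carries $U$ onto a set containing $P$. This isotopy can be taken smooth, as can Stallings' stretching along the join lines between complementary subcomplexes; see \cite{CMY,Si}.

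List the conjugacy classes of non-rigid finite subgroups of $G$ as $H_1,\dots,H_l$, in order of nonincreasing cardinality. Let $\Sigma_i$ be the union of $\Sigma_0$ and the sets $G\cdot\Xx_{H_j}$ for $j\le i$. These sets are closed, and $\Sigma_l=\Xx$.

\begin{Lemma}\label{step}
Let $e$ be admissible with image $U\supset\Sigma_{i-1}$. For every $t\ge t_0$ and every cocompact $C$, there is an equivariant diffeomorphism $\varphi$ of $\Xx$ which is the identity on $e(\Ee(t))$ and satisfies $\varphi(U)\supset C\cap\Sigma_i$.
\end{Lemma}
\begin{proof}
Write $H=H_i$ and $Q_0=e(\Ee(t))$. We may assume $C\supset Q_0$. Put $C_0=C$, and apply Proposition \ref{infty} twice to obtain $C_0\subset C_1\subset C_2$. Choose $t'>t$ such that the interior of $Q=e(\Ee(t'))$ contains $C_2\cap\Sigma_{i-1}$.

Let $B$ be the quotient of $\Xx_H$ by the normalizer of $H$. It is a manifold, and its components have dimension at least $6$ by Lemma \ref{gap}(1). We use the same letters for invariant subsets of $\Xx$ and the subsets they induce in $B$. Then $C_2\setminus\operatorname{int}Q$ is compact in $B$. We need two facts.

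\smallskip
(i) \emph{The inclusion $U\setminus Q\to B\setminus Q$ is a homotopy equivalence.} It suffices to check this in $\Xx_H$, before taking the quotient. By admissibility, $U\cap\Xx^H_\circ\to\Xx^H_\circ$ is a homotopy equivalence. The set $\Xx^H_\circ\setminus\Xx_H$ is a locally finite union of submanifolds of codimension at least $4$, by Lemma \ref{gap}(2). Removing it changes neither $\pi_0$ nor $\pi_1$ of the two spaces. By Lemma \ref{push}, neither does removing $Q$ afterwards. The removed set is closed in $\Xx^H_\circ$ and lies in $U$. By excision, the inclusion is a homology equivalence for all local coefficients, and (i) follows.

\smallskip
(ii) \emph{For $k\le2$, a $k$-disc in $B\setminus Q_0$ is homotopic in $B\setminus Q_0$, relative to its boundary, to a disc missing $C_{2-k}$, provided its boundary misses $C_{3-k}$ when $k>0$.} Lift the disc to $\Xx_H$. Proposition \ref{infty} gives such a homotopy in $\Xx^H_\circ$. Its track has dimension at most $3$, so Lemma \ref{gap}(2) lets us perturb it into $\Xx_H$. Lemma \ref{push} then moves it off $Q_0$.

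\smallskip
We work in one component of $B$ at a time; only finitely many are involved. Triangulate it smoothly with $Q$ as a subcomplex. Let $P$ be the union of $Q$ and the skeleton of codimension $3$. Let $P^*$ be the complementary subcomplex in the barycentric subdivision. Then $P^*$ has dimension at most $2$, is disjoint from $Q$, and has finitely many simplices meeting $C_2$.

Move the vertices of $P^*$ off $C_2$, then its edges off $C_1$, and then its triangles off $C_0$. Each stage concerns finitely many simplices. For a $k$-simplex, apply (ii) to a slightly smaller smooth disc inside it. Since $2k+2\le\dim B$, general position replaces the homotopy by an isotopy of embedded discs, stationary near the boundary and missing the rest of the $k$-skeleton. Extend it to an ambient isotopy that fixes the rest of this skeleton. Altogether we get an isotopy, compactly supported in $B\setminus Q_0$, whose final map $\varphi_1$ satisfies $\varphi_1(P^*)\cap C=\emptyset$.

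The closed set $C^*=\varphi_1^{-1}(C)$ misses $P^*$, and $C^*\setminus\operatorname{int}Q$ is compact. Let $P_1\subset P$ be the union of $Q$ and the codimension $3$ skeleta of the finitely many top simplices which meet $C^*$ and are not in $Q$. By (i), Stallings' theorem applies in $B\setminus Q$. It gives an isotopy, compactly supported there, with $\varphi_2(U)\supset P_1$. Stretching along the join lines from $P$ toward $P^*$ gives a compactly supported isotopy, stationary near $Q_0$, with $\varphi_3\varphi_2(U)\supset C^*$. Hence $\varphi_1\varphi_3\varphi_2(U)\supset C$ in $B$.

The resulting isotopy is generated by a time-dependent vector field with compact support in $B\setminus Q_0$. Lift this field to $\Xx_H$, and extend it to an invariant field on $\Xx$ with cocompact support disjoint from $Q_0$. Its time-one map $\varphi$ preserves $\Sigma_{i-1}\subset U$, so $\varphi(U)\supset C\cap\Sigma_i$.
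\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $i$ that some admissible embedding has image containing $\Sigma_i$. Proposition \ref{start} is the case $i=0$. Suppose $e_0$ is admissible and its image contains $\Sigma_{i-1}$. Exhaust $\Sigma_i$ by cocompact sets $C^{(1)}\subset C^{(2)}\subset\cdots$.

Lemma \ref{step} inductively gives embeddings $e_j=\varphi_j\circ e_{j-1}$ and numbers $t_j>t_{j-1}+1$ with
\[e_j=e_{j-1}\ \text{ on }\Ee(t_{j-1}),\qquad C^{(j)}\subset e_j(\Ee(t_j)).\]
Each $e_j$ is admissible, because it equals $e_0$ on $\Ee(t_0)$. Its image contains $\Sigma_{i-1}$, because $\varphi_j$ preserves this set. So the construction continues. The $e_j$ stabilize on every $\Ee(t)$. Their limit is an admissible embedding whose image contains $\Sigma_i$.

For $i=l$ we obtain a surjective equivariant open embedding $\Ee\to\Xx$, that is, an equivariant diffeomorphism.
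\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Transport the complex structure of $\Ee$ and the map $p$ to $\Xx$. Choose a finite index normal subgroup $G'$ of $G$ contained in the level three congruence subgroup. Over the smooth quasi-projective variety $\Tt/G'$, the universal curve, its symmetric powers and the bundle \eqref{fiber} are algebraic. So $\Ee/G'$ is smooth and quasi-projective. Averaging a K\"ahler metric over $G/G'$ gives the invariant metric, and the finite quotient $\Ee/G$ is quasi-projective.
\end{proof}

\end{document}
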